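\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathbb T}
\newcommand{\Qp}{\mathbb Q_+}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{On the Exact Range of Variety Theorems for Quantitative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantitative algebras are algebras on metric spaces with non-expansive operations. For every signature and every cardinal $c\geq1$ we characterize the classes of quantitative algebras axiomatized by Horn clauses with fewer than $c$ hypotheses, both when the hypotheses relate variables only and when they are arbitrary. In the first case, a characterization by products, subalgebras and images along some class of non-expansive surjections exists exactly when (i) $c=1$, (ii) $c$ is finite and all arities are at most one, or (iii) $c$ is infinite and all arities are below its cofinality. Otherwise single homomorphisms must be replaced by families. This determines the range of validity of the $c$-variety theorem of Mardare, Panangaden and Plotkin, which fails at $c=\aleph_0$. The variety theorem with no bound on $c$ is equivalent to Vop\v{e}nka's principle. We also extend the quasivariety theorem to infinitary operations, and all these results to complete metric spaces.
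\end{abstract}

\maketitle

\section{Introduction}

Mardare, Panangaden and Plotkin \cite{MPP16} introduced quantitative algebras as a setting for equational reasoning about programs whose behaviours are compared by a metric. An equation $s=_\e t$ bounds the distance between $s$ and $t$ by $\e$. Important examples also need conditional equations whose hypotheses bound distances between variables. Such an equation is called \emph{basic}, and \emph{$c$-basic} if it has fewer than $c$ hypotheses. Birkhoff's theorem \cite{Bir35} suggests that the classes defined by these axioms should be recognizable from their closure properties.

This question was taken up in \cite{MPP17}, for countable arities and rational indices $\e$. Call a surjective homomorphism \emph{$c$-reflexive} if every set of fewer than $c$ points lifts isometrically along it. Call a class a \emph{$c$-variety} if it is closed under subalgebras, products and $c$-reflexive images. The main theorem of \cite{MPP17} asserts that, for $c\in\{1,\aleph_0,\aleph_1\}$, the $c$-varieties are exactly the classes axiomatized by $c$-basic equations. The same paper gives a quasivariety theorem for finitary signatures and leaves its extension to countable arities open.

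Hino \cite{Hin16,Hin17} treated unconditional equations and continuous families of basic equations, the latter following Weaver \cite{Wea95}. Milius and Urbat \cite{MU19} showed, for regular $c>1$, real indices and arbitrary arities, that $c$-varieties are axiomatized by \emph{$c$-clustered} equations. These may have any number of hypotheses, provided the variables split into unrelated clusters of size less than $c$. Rosick\'y \cite{Ros24} extended this to enriched categories, and Jurka, Milius and Urbat \cite{JMU24} to relational structures. When $c$ is infinite, regular and larger than all arities, the superfluous clusters can be discarded and one recovers $c$-basic equations \cite{MU19,Ros24}. So the axioms that match $c$-reflexive images are known. Here we find the closure conditions that match $c$-basic equations, and we decide when the two agree.

Firstly, we prove a variety theorem with no assumption on the cardinal or the signature (Theorem~\ref{variety}). A class is axiomatized by $c$-basic equations if and only if it is closed under subalgebras, products and \emph{$c$-covers}. A $c$-cover is a family of surjective homomorphisms such that any fewer than $c$ distance bounds in the common codomain can be lifted along one member of the family.

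Secondly, we determine when families are unavoidable. To see the difficulty, consider
\[\{x_n=_1y_n\mid n\in\mathbb N\}\vdash\sigma(x_0,y_0,x_1,y_1,\dots)=_0\sigma(x_0,x_0,x_0,\dots).\]
This equation has infinitely many hypotheses, but $\aleph_0$-reflexive images preserve it, because the hypotheses can be lifted one at a time. One might hope that a better choice of surjections would avoid this. Our main result (Theorem~\ref{dichotomy}) says that \emph{some} class of non-expansive surjections yields a Birkhoff theorem for $c$-basic equations if and only if (i) $c=1$, or (ii) $c$ is finite and all arities are at most $1$, or (iii) $c$ is infinite and all arities are less than the cofinality $\cf(c)$. Corollary~\ref{range} then gives the exact range of the theorem of \cite{MPP17}. Its case $c=\aleph_0$ is false for two independent reasons. With rational indices it fails for every signature. With an operation of infinite arity it fails even for real indices, and no other class of surjections repairs it.

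Thirdly, we show that the hierarchy of $c$-basic equations is strict at every cardinal, even for the empty signature (Proposition~\ref{strict}). In particular, countably many hypotheses do not suffice in general. The statement that every class with the closure properties of basic equations is $c$-basic for \emph{some} $c$ is equivalent to Vop\v{e}nka's principle (Theorem~\ref{vopenka}).

Finally, we prove the quasivariety theorem for all arities and all bounds on the number of hypotheses (Theorem~\ref{quasi}). This answers the question left open in \cite{MPP17}; the absence of an infinitary version is also pointed out in \cite{JMU24}. All of these results hold for complete quantitative algebras too, which answers a question of Ad\'amek \cite[Open problem 3.14]{Ada26}.

Our positive results rest on the classical method of Birkhoff and Mal'cev \cite{Bir35,Mal73}, and their proofs are short once the closure conditions are identified. Most of the work is in the negative results, which show that these conditions cannot be simplified.

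\section{Preliminaries on Quantitative Algebras}

We recall the notions of \cite{MPP16,MPP17}, without their countability restrictions.

\subsection{Algebras and Equations}

A \emph{signature} $\Omega$ is a set of operation symbols, each with a cardinal as its arity. We write $\T X$ for the algebra of well-founded terms over a set $X$ of variables. If an infinite regular cardinal $\kappa$ exceeds all arities then, by induction, every term contains fewer than $\kappa$ variables. If all arities are at most $1$, every term contains at most one variable.

Metrics may take the value $\infty$. A \emph{quantitative algebra} (QA) $\A$ is an $\Omega$-algebra on a metric space $A$ whose operations are non-expansive for the supremum metric on tuples. A \emph{homomorphism} of QAs is a non-expansive $\Omega$-homomorphism. Subalgebras carry the induced metric and products the supremum metric. The empty product has one point, and the void algebra is allowed when there are no constants. All classes of QAs are assumed closed under isomorphism. We write $\mathbb S(\K)$ and $\mathbb P(\K)$ for the subalgebras and the products of members of $\K$.

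Fix a set $D$ of \emph{indices} with $\Qp\subseteq D\subseteq\Rp$, where $\Qp$ and $\Rp$ include $0$. The choice in \cite{MPP17} is $D=\Qp$, while most later papers use real indices. An \emph{equation} over $X$ is an expression $s=_\e t$ with $s,t\in\T X$ and $\e\in D$. An \emph{assignment} $\alpha:X\to A$ extends to an $\Omega$-homomorphism on $\T X$, also written $\alpha$. It \emph{satisfies} $s=_\e t$ if $d(\alpha s,\alpha t)\leq\e$.

A \emph{conditional equation} $\Gamma\vdash\phi$ consists of a set $\Gamma$ of equations, the \emph{hypotheses}, and an equation $\phi$. It \emph{holds} in $\A$ if every assignment of its variables that satisfies $\Gamma$ also satisfies $\phi$. We write $\Gamma\models_\K\phi$ if it holds in every member of $\K$. Conditional equations are preserved by subalgebras and products.

Throughout, $c\geq1$ is a cardinal. We call $\Gamma\vdash\phi$ \emph{$c$-conditional} if $|\Gamma|<c$, \emph{basic} if all its hypotheses are equations between variables, and \emph{$c$-basic} if both conditions hold. Up to renaming variables, the $c$-conditional equations form a set. A class of QAs is \emph{$c$-basic}, or \emph{$c$-conditional}, if it is the class of all models of a set of equations of that kind.

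\subsection{Reflexive Homomorphisms}

A non-expansive surjection $f:N\to M$ is \emph{$c$-reflexive} if every subset of $M$ of size less than $c$ is the isometric image under $f$ of a subset of $N$. Following \cite{Hin17}, it is \emph{reflexive} if it has an isometric section.

Let $\HH$ be a class of non-expansive surjections between metric spaces. An \emph{$\HH$-image} of $\B$ is a QA $\A$ with a homomorphism $\B\to\A$ whose underlying map is in $\HH$. A \emph{$c$-variety} is a class closed under subalgebras, products and $c$-reflexive images. An \emph{$\infty$-variety} is defined in the same way with reflexive images.

\section{The Variety Theorem for Basic Conditional Equations}

In this section we characterize the $c$-basic classes, and identify the cases in which single homomorphisms will do.

\subsection{Closure under Covers}

We shall often use the points of a metric space as variables.

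\begin{defi}[Cover]
A \emph{constraint} on a metric space $M$ is a set $\Gamma$ of equations $u=_\e v$ with $u,v\in M$ and $d(u,v)\leq\e$. It is \emph{$c$-small} if $|\Gamma|<c$. A non-expansive surjection $f:N\to M$ \emph{lifts} $\Gamma$ if some map $g:M\to N$ with $f\circ g=\mathrm{id}$ satisfies $\Gamma$. It is \emph{$c$-lifting} if it lifts every $c$-small constraint.

A \emph{$c$-cover} of a QA $\A$ is a family of surjective homomorphisms $f_j:\B_j\to\A$ such that every $c$-small constraint on $A$ is lifted by some $f_j$. We write $\mathbb C_c(\K)$ for the class of QAs that have a $c$-cover with all $\B_j$ in $\K$.
\end{defi}

\begin{lem}\label{coversound}
A $c$-basic equation that holds in $\K$ also holds in $\mathbb C_c(\K)$.
\end{lem}

\begin{proof}
Let $\Gamma\vdash\phi$ be the equation, let $f_j:\B_j\to\A$ be a $c$-cover from $\K$, and let $\alpha:X\to A$ satisfy $\Gamma$. Then $\{\alpha x=_\e\alpha y\mid (x=_\e y)\in\Gamma\}$ is a $c$-small constraint, so it is satisfied by a section $g$ of some $f_j$. The assignment $\beta:x\mapsto g(\alpha x)$ satisfies $\Gamma$, and hence $\phi$. We have $f_j\circ\beta=\alpha$ on variables, and therefore on terms. Since $f_j$ is non-expansive, $\alpha$ satisfies $\phi$.
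\end{proof}

\begin{lem}\label{compare}
For $c=1$, every non-expansive surjection is both $c$-reflexive and $c$-lifting. For infinite $c$, every $c$-reflexive map is $c$-lifting, and the converse holds if $c>\aleph_0$ or $D=\Rp$.
\end{lem}

\begin{proof}
The case $c=1$ is clear. For infinite $c$, a $c$-small constraint mentions fewer than $c$ points, and an isometric lift of these extends to a section.

Conversely, let $f:N\to M$ be $c$-lifting and let $S\subseteq M$ with $|S|<c$. If $c>\aleph_0$, take all $u=_\e v$ with $u,v\in S$ and $\e\geq d(u,v)$ rational. If $D=\Rp$, take all $u=_{d(u,v)}v$ with $u,v\in S$ at finite distance. In either case the constraint is $c$-small. A section satisfying it is non-expansive on $S$, hence isometric on $S$ because $f$ is non-expansive.
\end{proof}

\subsection{Canonical Models}

The next lemma is the usual construction of an algebra presented by generators and relations inside a product.

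\begin{lem}\label{canonical}
Let $\alpha:X\to A$ be an assignment in a QA $\A$ and let $\Gamma$ be a set of equations over $X$. Suppose that $\alpha$ satisfies every equation $\phi$ over $X$ with $\Gamma\models_\K\phi$. Then there are $\B\in\mathbb P(\K)$ and an assignment $\beta:X\to B$ satisfying $\Gamma$ such that
\[d(\alpha s,\alpha t)\leq d(\beta s,\beta t)\qquad\text{for all }s,t\in\T X.\]
Consequently there is a homomorphism $f$ from the subalgebra $\beta(\T X)$ to $\A$ with $f\circ\beta=\alpha$.
\end{lem}

\begin{proof}
For each equation $\phi$ over $X$ that $\alpha$ does not satisfy, choose $\B_\phi\in\K$ and an assignment $\beta_\phi$ in $\B_\phi$ that satisfies $\Gamma$ but not $\phi$. Since $\B_\phi$ is not void, we may take $\beta_\phi$ to be defined on all of $X$. Put $\B=\prod_\phi\B_\phi$ and $\beta=(\beta_\phi)_\phi$. Then $\beta$ satisfies $\Gamma$.

If $\e\in D$ and $d(\alpha s,\alpha t)>\e$, the coordinate indexed by $s=_\e t$ shows that $d(\beta s,\beta t)>\e$. As $D$ is dense, the inequality follows. It implies that $f(\beta s)=\alpha s$ is well defined and non-expansive, and $f$ clearly preserves the operations.
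\end{proof}

\subsection{Variety Theorem}

\begin{thm}[Variety Theorem]\label{variety}
For every signature and every cardinal $c\geq1$, the least $c$-basic class containing $\K$ is $\mathbb C_c\mathbb{SP}(\K)$. Hence a class is $c$-basic iff it is closed under subalgebras, products and $c$-covers.
\end{thm}

\begin{proof}
By Lemma~\ref{coversound}, $\mathbb C_c\mathbb{SP}(\K)$ satisfies the $c$-basic equations that hold in $\K$. Conversely, let $\A$ satisfy these equations and let $\Gamma$ be a $c$-small constraint on $A$. Lemma~\ref{canonical} applies with $X=A$ and $\alpha=\mathrm{id}$. It gives a homomorphism $f_\Gamma:\B_\Gamma\to\A$ with $\B_\Gamma\in\mathbb{SP}(\K)$ and a section of $f_\Gamma$ that satisfies $\Gamma$. The $f_\Gamma$ form a $c$-cover.
\end{proof}

We now ask when a cover with one member is enough.

\begin{defi}[Tame Pair]
The pair $(\Omega,c)$ is \emph{tame} if one of the following holds:
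\begin{enumerate}
\item $c=1$;
\item $c$ is finite and every arity is at most $1$;
\item $c$ is infinite and every arity is less than $\cf(c)$.
\end{enumerate}
\end{defi}

The next proof uses a disjoint union of small sets of hypotheses, an idea taken from \cite{MU19}.

\begin{prop}\label{tame}
If $(\Omega,c)$ is tame, a class is $c$-basic iff it is closed under subalgebras, products and $c$-lifting images.
\end{prop}

\begin{proof}
One direction is Lemma~\ref{coversound}. For the other, let $\K$ have these closure properties and let $\A$ satisfy the $c$-basic equations that hold in $\K$. Let $J$ be the set of $c$-small constraints on $A$. Put $X=A\times J$ and $\alpha(u,\Gamma)=u$. We call the sets $A\times\{\Gamma\}$ \emph{blocks}. Place a copy of each $\Gamma\in J$ on its own block, and let $\Delta$ be the union of these copies. Then $\alpha$ satisfies $\Delta$. Note also that an assignment which is constant on a block satisfies the hypotheses on that block.

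Suppose that $\Delta\models_\K\phi$. We claim that $\Delta_0\models_\K\phi$ for some $\Delta_0\subseteq\Delta$ with $|\Delta_0|<c$. Let $\Delta_1$ consist of the hypotheses on the blocks that contain a variable of $\phi$. An assignment satisfying $\Delta_1$ can be made constant on each of the other blocks without changing its values on the variables of $\phi$. Hence $\Delta_1\models_\K\phi$.

If $c=1$, then $\Delta_1$ is empty. If $c$ is infinite, $\phi$ has fewer than $\cf(c)$ variables, so $|\Delta_1|<c$. If $1<c<\aleph_0$, then $\phi$ has at most two variables. If these meet at most one block, again $|\Delta_1|<c$. If they lie in different blocks, any values for them extend to an assignment that is constant on every block, so $\Delta_0=\emptyset$ works. This proves the claim.

By the claim, $\alpha$ satisfies $\phi$. Lemma~\ref{canonical} now gives $\B\in\mathbb{SP}(\K)$, a homomorphism $f:\B\to\A$ and an assignment $\beta$ satisfying $\Delta$ with $f\circ\beta=\alpha$. For each $\Gamma\in J$, the map $u\mapsto\beta(u,\Gamma)$ is a section of $f$ satisfying $\Gamma$. So $f$ is $c$-lifting and $\A\in\K$.
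\end{proof}

\section{The Limits of Closure under Homomorphisms}

In this section we show that tameness is necessary, whatever class of surjections is used. We begin with a way of proving that many hypotheses are needed.

\subsection{Enlarging a Metric}

\begin{lem}\label{enlarge}
Let $\A\notin\K$. Suppose that for every $c$-small constraint $\Gamma$ on $A$ there is a metric $d'\geq d$ on $A$ which still satisfies $\Gamma$ and makes the same $\Omega$-algebra a member of $\K$. Then $\K$ is not $c$-conditional.
\end{lem}

\begin{proof}
It suffices to show that each $c$-conditional equation that holds in $\K$ holds in $\A$. Let $\alpha$ satisfy its hypotheses $s_i=_{\e_i}t_i$ in $\A$. Choose $d'$ for the constraint consisting of the equations $\alpha s_i=_{\e_i}\alpha t_i$. Then $\alpha$ satisfies the hypotheses with respect to $d'$. So it satisfies the conclusion with respect to $d'$, and hence with respect to $d$.
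\end{proof}

For $S\subseteq M$, let $M|S$ be the set $M$ with the original distances inside $S$ and distance $\infty$ between all other pairs of distinct points. A constraint on $M$ that mentions only points of $S$ is still satisfied in $M|S$.

We use two simple ways of defining operations. A non-empty metric space becomes a QA with \emph{constant operations} if all operations take one fixed value. A non-expansive map between non-empty spaces is then a homomorphism, provided the two values are chosen to correspond. Also, if distinct points of a space are at distance at least $\delta$, then every operation with values in a set of diameter at most $\delta$ is non-expansive.

\subsection{Graphs as Metric Spaces}

A \emph{graph} $G=(V,E)$ is here a directed graph with at least one edge and no isolated vertex. We encode it by replacing each edge with a fixed configuration, a standard device for representing graphs in other categories \cite{PT80}.

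The space $M_G$ has three points $a,m,b$, the vertices of $G$, and two points $e^-,e^+$ for each edge $e$. For each vertex $w$ and each edge $e=(u,v)$, the following pairs are \emph{linked}:
\[\{a,w\},\quad\{m,e^-\},\quad\{b,e^+\},\quad\{u,e^-\},\quad\{e^-,e^+\},\quad\{e^+,v\}.\]
Linked points are at distance $3$. We put $d(a,m)=4$, $d(m,b)=5$ and $d(a,b)=9$. All other pairs of distinct points are at distance $6$. Since non-zero distances are at least $3$, the triangle inequality needs checking only for $d(a,b)$. It holds there because no point is linked to both $a$ and $b$, and $4+5=9$.

Let $\Gamma_G$ be the constraint consisting of $a=_4m$, $m=_5b$, and $u=_3v$ for all linked $u,v$. Let $\Phi_G$ be the basic equation
\[\Gamma_G\vdash a=_6b.\]
It fails in $M_G$ under the identity assignment. Any two of its variables are joined by a chain of hypotheses.

\begin{lem}\label{graph}
Let $G,H$ be graphs and $S\subseteq M_H$. If an assignment $\beta$ in $M_H|S$ satisfies $\Gamma_G$ and $d(\beta a,\beta b)>6$, then $\beta$ restricts to a graph homomorphism $G\to H$ with image in $S$.
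\end{lem}

\begin{proof}
The values of $\beta$ are at finite distance from each other and are not all equal. So they lie in $S$, and we may compute in $M_H$. There $\{\beta a,\beta b\}=\{a,b\}$. The only point within distance $5$ of both $a$ and $b$ is $m$, so $\beta m=m$. Since $d(m,b)>4$, we get $\beta a=a$ and $\beta b=b$.

The closed balls of radius $3$ about $a$, $m$ and $b$ consist of their centres together with, respectively, the vertices, the points $k^-$ and the points $k^+$, where $k$ ranges over the edges of $H$. These balls are pairwise disjoint.

Let $e=(u,v)$ be an edge of $G$. The points $\beta e^-$ and $\beta e^+$ lie in the second and third ball and are within distance $3$ of each other. So neither is a centre, and $\beta e^-=k^-$, $\beta e^+=k^+$ for one edge $k$ of $H$. Now $\beta u$ lies in the first ball and within distance $3$ of $k^-$, so it is the source of $k$. Likewise $\beta v$ is the target of $k$. As $G$ has no isolated vertex, this proves the lemma.
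\end{proof}

\begin{prop}\label{strict}
For every signature and every cardinal $\lambda\geq1$ there is a basic equation with $\lambda$ hypotheses and no operation symbols whose class of models is not $\lambda$-conditional.
\end{prop}

\begin{proof}
We use constant operations and Lemma~\ref{enlarge}. If $\lambda$ is infinite, take $\Phi_G$ for the complete loopless graph $G$ on $\lambda$ vertices. Every homomorphism $G\to G$ is injective. By Lemma~\ref{graph}, $M_G|S$ therefore satisfies $\Phi_G$ whenever $|S|<\lambda$, whereas $M_G$ does not.

If $\lambda$ is finite, take
\begin{equation}\label{path}
\{x_k=_1x_{k+1}\mid k<\lambda\}\vdash x_0=_{\lambda-1}x_\lambda .
\end{equation}
This fails in the subspace $P=\{0,\dots,\lambda\}$ of the real line. It holds in every proper subspace of $P$, and so in every disjoint union of such subspaces placed at distance $\infty$. A constraint with fewer than $\lambda$ equations, viewed as a graph on the $\lambda+1$ points of $P$, is disconnected. Putting distance $\infty$ between its components gives the required larger metric.
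\end{proof}

\subsection{Sound Surjections}

To treat all classes of surjections at once, we consider the largest class that could possibly be used.

\begin{defi}[Sound Surjection]
A non-expansive surjection $f:N\to M$ is \emph{$c$-sound} for $\Omega$ if, for all QA structures of signature $\Omega$ on $N$ and $M$ that make $f$ a homomorphism, every $c$-basic equation that holds in $N$ holds in $M$.
\end{defi}

The next lemma shows that sound surjections preserve certain equations with arbitrarily many hypotheses. The idea is that, in a uniformly discrete space, a failure to lift can be detected by redefining the operations.

\begin{lem}\label{sound}
Let $c\geq2$, let $\Omega$ contain a symbol $\sigma$ of arity at least $2$, and let $\delta>0$ be rational. Let $X_i$, for $i\in I$, be disjoint sets of variables, each with two distinguished elements $x_i\neq y_i$. Let $\Gamma_i$ be a set of fewer than $c$ equations between variables of $X_i$. Let $s,t$ be terms whose variables are among the $x_i$ and $y_i$. Suppose that $\K$ is axiomatized by
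\begin{align}
\{x=_\e y\}&\vdash x=_0y\qquad(\e\in D,\ \e<\delta),\label{sep}\\
&\vdash s=_\delta t,\label{near}\\
\textstyle\bigcup_{i\in I}\Gamma_i&\vdash s=_0t,\label{big}
\end{align}
together with any set of $c$-basic equations. Then $\K$ is closed under $c$-sound images.
\end{lem}

\begin{proof}
Let $f:\B\to\A$ be a $c$-sound homomorphism with $\B\in\K$. All the axioms other than \eqref{big} are $c$-basic, so they hold in $\A$. Suppose that $\alpha$ satisfies every $\Gamma_i$ in $\A$ but $\alpha s\neq\alpha t$. Choose any assignment $\beta$ with $f\circ\beta=\alpha$, and put $p=\beta s$ and $q=\beta t$. Then $fp\neq fq$, and $d(p,q)\leq\delta$ by \eqref{near}.

Call $i$ \emph{good} if some $\gamma_i:X_i\to B$ satisfies $\Gamma_i$ and has $f\gamma_ix_i=\alpha x_i$ and $f\gamma_iy_i=\alpha y_i$. If every $i$ were good, the union $\gamma$ of the $\gamma_i$ would satisfy $\gamma s=\gamma t$ by \eqref{big}. Applying $f$ would give $\alpha s=\alpha t$. So we can fix an $i$ that is not good. Then $\alpha x_i\neq\alpha y_i$, since otherwise a constant $\gamma_i$ would do.

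Now put new operations on the same two metric spaces. On $A$, let $\sigma(u_0,u_1,\dots)$ be $fp$ if $(u_0,u_1)=(\alpha x_i,\alpha y_i)$, and $fq$ otherwise. On $B$, let it be $p$ if $(fu_0,fu_1)=(\alpha x_i,\alpha y_i)$, and $q$ otherwise. Let all other operations be constant, with values $fq$ and $q$. By \eqref{sep}, distinct points of either space are at distance at least $\delta$. So the new operations are non-expansive, and $f$ is a homomorphism for them. The $c$-basic equation
\[\Gamma_i\vdash\sigma(x_i,y_i,y_i,\dots)=_0\sigma(x_i,x_i,x_i,\dots)\]
holds in the new algebra on $B$: since $i$ is not good, both sides equal $q$ whenever $\Gamma_i$ is satisfied. It fails under $\alpha$ in the new algebra on $A$. This contradicts the soundness of $f$.
\end{proof}

\begin{prop}\label{wild}
If $(\Omega,c)$ is not tame, there is a class that is closed under subalgebras, products and $c$-sound images, but is not $c$-conditional.
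\end{prop}

\begin{proof}
We have $c\geq2$. There is a symbol $\sigma$ of arity at least $2$ if $c$ is finite, and of arity at least $\cf(c)$ if $c$ is infinite.

\emph{The spaces.} We choose disjoint spaces $M_i$ with points $a_i\neq b_i$, $c$-small constraints $\Gamma_i$ on $M_i$, and cardinals $\lambda_i$, for $i\in I$.
\begin{itemize}
\item If $c$ is finite, let $|I|=c$ and $\lambda_i=2$. Let $M_i=\{a_i,b_i\}$ with distance $3$, and $\Gamma_i=\{a_i=_3b_i\}$.
\item If $c$ is infinite, let $|I|=\cf(c)$ and choose $2\leq\lambda_i<c$ with sum $c$. Let $G_i$ be the complete loopless graph on $\lambda_i$ vertices. Let $(M_i,\Gamma_i,a_i,b_i)$ be a copy of $(M_{G_i},\Gamma_{G_i},a,b)$.
\end{itemize}
In both cases $\sum_i\lambda_i=2c$, computed in cardinal arithmetic. Let $A$ be the disjoint union, at distance $\infty$, of the $M_i$ and a space $W$. The space $W$, specified below, has a distinguished point $q$, and its distinct points are at distance $3$.

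\emph{The operations.} We define operations on $A$ with values in $W$, and terms $s,t$ in the variables $a_i,b_i$, with the following property:
\begin{quote}
$(*)$ $t$ always has value $q$, and $s$ has a value other than $q$ exactly under the assignments that fix every $a_i$ and $b_i$.
\end{quote}
All symbols other than $\sigma$ have constant value $q$.

If $c$ is infinite, list the points $a_i,b_i$ without repetition as $(z_k)_{k<\cf(c)}$, and put $W=\{p,q\}$. Let $\sigma(u_0,u_1,\dots)$ be $p$ if $u_k=z_k$ for all $k<\cf(c)$, and $q$ otherwise. Take $s=\sigma(z_0,z_1,\dots)$, with any further places filled by $z_0$, and $t=\sigma(z_0,z_0,\dots)$. Then $(*)$ is immediate.

If $c$ is finite, list the points $a_i,b_i$ as $z_1,\dots,z_n$, where $n=2c$. Put $W=\{q,w_2,\dots,w_n\}$ and $w_1=z_1$. Let $\sigma(u_0,u_1,\dots)$ be $w_k$ if $(u_0,u_1)=(w_{k-1},z_k)$ with $2\leq k\leq n$, and $q$ otherwise. Writing $u\cdot v$ for $\sigma(u,v,v,\dots)$, take $s=(\cdots(z_1\cdot z_2)\cdots)\cdot z_n$ and $t=z_1\cdot z_1$. The value of $t$ is always $q$, since $w_{k-1}\neq z_k$. If $s$ has value $w_k$, then undoing its $n-1$ products lowers the index by one at each step. This forces $k=n$ and forces every $z_j$ to be fixed. Conversely, if every $z_j$ is fixed then $s$ has value $w_n$. So $(*)$ holds.

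These operations make $A$ a QA $\A$. They also make $A|S$ a QA whenever $W\subseteq S$.

\emph{The class.} Let $\K$ be axiomatized by \eqref{sep}--\eqref{big}, with $\delta=3$, $X_i=M_i$, $x_i=a_i$ and $y_i=b_i$. It is closed under subalgebras and products, and under $c$-sound images by Lemma~\ref{sound}. The identity assignment violates \eqref{big}, so $\A\notin\K$.

Given a $c$-small constraint on $A$, let $S$ consist of $W$ and the points that it mentions. Then $|S\setminus W|<2c$, so $|S\cap M_i|<\lambda_i$ for some $i$. The algebra on $A|S$ satisfies \eqref{sep} and \eqref{near}. Suppose that an assignment $\beta$ violates \eqref{big} in it. By $(*)$, $\beta$ fixes $a_i$ and $b_i$. Since it satisfies $\Gamma_i$, it maps $M_i$ into $S\cap M_i$. For finite $c$ this contradicts $|S\cap M_i|<2$. For infinite $c$, Lemma~\ref{graph} gives a homomorphism $G_i\to G_i$ with image in $S\cap M_i$. This is injective, contradicting $|S\cap M_i|<\lambda_i$. So the algebra on $A|S$ is in $\K$, and Lemma~\ref{enlarge} applies.
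\end{proof}

\subsection{Dichotomy Theorem}

We can now prove the main result.

\begin{thm}[Dichotomy Theorem]\label{dichotomy}
For every signature $\Omega$ and every cardinal $c\geq1$, the following statements are equivalent.
\begin{enumerate}
\item For some class $\HH$ of non-expansive surjections, the $c$-basic classes are exactly the classes closed under subalgebras, products and $\HH$-images.
\item This holds when $\HH$ is the class of $c$-lifting maps.
\item The pair $(\Omega,c)$ is tame.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{tame} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is trivial. Assume (1). The models of any single $c$-basic equation are closed under $\HH$-images, so every map in $\HH$ is $c$-sound. If $(\Omega,c)$ were not tame, the class of Proposition~\ref{wild} would be closed under subalgebras, products and $\HH$-images without being $c$-basic.
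\end{proof}

\begin{cor}\label{range}
The $c$-basic classes coincide with the $c$-varieties iff either $c=1$, or all of the following hold: $c$ is infinite; every arity is less than $\cf(c)$; and $c>\aleph_0$ or $D=\Rp$.
\end{cor}

\begin{proof}
Sufficiency follows from Proposition~\ref{tame} and Lemma~\ref{compare}. There are three remaining cases.

Let $2\leq c<\aleph_0$ and put $\lambda=c-1$. The disjoint union of the spaces $P\setminus\{k\}$, for $k\in P$, maps $c$-reflexively onto $P=\{0,\dots,\lambda\}$. With constant operations, this shows that the $c$-basic equation \eqref{path} is not preserved by $c$-reflexive images.

Let $c$ be infinite, with some arity at least $\cf(c)$. By Lemmas~\ref{coversound} and~\ref{compare}, $c$-reflexive maps are $c$-sound. So Proposition~\ref{wild} gives a $c$-variety that is not $c$-conditional.

Finally, let $c=\aleph_0$ and $r\in\Rp\setminus D$. Let $\K_r$ be the class of QAs in which distinct points are at distance greater than $r$. It is closed under subalgebras and products, and also under $\aleph_0$-reflexive images, because pairs of points lift isometrically. The space with two points at distance $r$, with constant operations, is not in $\K_r$. Since $r\notin D$, a finite constraint on it remains satisfied when that distance is slightly increased, and the resulting algebra is in $\K_r$. By Lemma~\ref{enlarge}, $\K_r$ is not $\aleph_0$-conditional.
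\end{proof}

\textbf{The countable case in perspective.} In the setting of \cite{MPP17}, with countable arities and $D=\Qp$, the $c$-variety theorem is thus correct for $c=1$ and $c=\aleph_1$. It is false for $c=\aleph_0$, for every signature. (The side condition $c\leq r(\K)$ of that paper holds for our examples, since they contain infinite algebras.) For finitary signatures the statement is repaired by using $\aleph_0$-lifting maps. With an operation of infinite arity no class of surjections repairs it, and Theorem~\ref{variety} takes its place.

\subsection{Removing the Bound on the Hypotheses}

Here we work in G\"odel--Bernays set theory with global choice. \emph{Vop\v{e}nka's principle} says that every proper class of first-order structures over a common set of symbols has two distinct members, one of which embeds elementarily in the other. It is equivalent to the non-existence of a proper class of directed graphs whose only homomorphisms, between the same or different members, are the identities; see \cite[Chapter~6]{AR94}. Its connection with implicational classes of ordinary algebras is known \cite{Ada90,AR94}, and the next proof follows that pattern. In the metric setting the principle appears already for hypotheses between variables, and even without operations.

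\begin{thm}\label{vopenka}
For every signature, the following statements are equivalent.
\begin{enumerate}
\item Every $\infty$-variety is $c$-basic for some cardinal $c$.
\item Vop\v{e}nka's principle holds.
\end{enumerate}
\end{thm}

\begin{proof}
Reflexive maps lift all constraints, so the models of any class of basic equations form an $\infty$-variety. Conversely, an $\infty$-variety $\K$ contains every $\A$ that satisfies the basic equations holding in $\K$. To see this, apply Lemma~\ref{canonical} to the largest constraint on $A$. It gives a homomorphism onto $\A$ from a member of $\K$ with a non-expansive, hence isometric, section.

$(2)\Rightarrow(1)$: Suppose that no set of basic equations defines the $\infty$-variety $\K$. By recursion over the ordinals, choose basic equations $\Psi_\xi$ that hold in $\K$, and QAs $\A_\xi$ that violate $\Psi_\xi$ but satisfy $\Psi_\eta$ for all $\eta<\xi$. Each $\A_\xi$ has at least two points. Replacing it by a large power, we may assume that the cardinalities $|A_\xi|$ strictly increase.

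Encode a QA $\A$ as a first-order structure on the disjoint union of $A$ and, for each symbol $\sigma$, the set of argument tuples for $\sigma$. Use unary predicates for these summands. Use binary relations for ``$u$ is the $k$-th entry of this tuple'', for ``$u$ is the value of $\sigma$ at this tuple'', and for $d(u,v)\leq\e$ with $\e\in\Qp$. An embedding of such structures restricts to an isometric homomorphism of QAs. By (2), some $\A_\eta$ therefore embeds in some $\A_\xi$ with $\eta\neq\xi$. The cardinalities force $\eta<\xi$. But then $\A_\xi$ violates $\Psi_\eta$, a contradiction.

$(1)\Rightarrow(2)$: Suppose that $\mathcal G$ is a proper class of directed graphs with only identity homomorphisms. Its members have arbitrarily large sizes. Discard those with fewer than two vertices. The others have no isolated vertex, since such a vertex could be mapped to another one. Let $\K$ be the $\infty$-variety defined by all $\Phi_H$ with $H\in\mathcal G$.

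Given an infinite $c$, choose $G\in\mathcal G$ with at least $c$ vertices. With constant operations, $M_G\notin\K$. Let $S\subseteq M_G$ with $|S|<c$. If $M_G|S$ violated some $\Phi_H$, Lemma~\ref{graph} would give a homomorphism $H\to G$ with image in $S$. This would have to be the identity of $G$, which is impossible as $|S|<c$. So $M_G|S\in\K$. By Lemma~\ref{enlarge}, $\K$ is not $c$-conditional for any $c$.
\end{proof}

\section{The Quasivariety Theorem for General Conditional Equations}

We now allow arbitrary terms in the hypotheses. In \cite{MPP17}, a subreduced product is a substructure of a first-order reduced product that is a QA. With infinitary operations, agreement modulo a filter need not be a congruence on the product, so the reduced product may not exist. We avoid this by passing to the subalgebra first.

\subsection{Subreduced Products and Limits}

A filter is \emph{$c$-complete} if it is closed under intersections of fewer than $c$ members. We allow the improper filter and the empty index set.

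\begin{defi}[Subreduced Product]\label{subreduced}
A QA $\A$ is a \emph{$c$-subreduced product} of a family $(\B_i)_{i\in I}$ if there are a $c$-complete filter $F$ on $I$, an $\Omega$-subalgebra $C$ of $\prod_i\B_i$ and a surjective $\Omega$-homomorphism $h:C\to A$ such that, for all $u,v\in C$ and $\e\in D$,
\[d(hu,hv)\leq\e\quad\text{iff}\quad\{i\in I\mid d(u_i,v_i)\leq\e\}\in F.\]
\end{defi}

For a finitary signature, $D=\Qp$, $c=\aleph_0$ and a proper filter, this is the notion of \cite{MPP17} up to isomorphism: take for $C$ the preimage of the substructure in the product. The filter $\{I\}$ shows that subalgebras and products are special cases.

Filters do not distinguish between finite values of $c$, nor between a singular cardinal and its successor. For these cardinals we use the following notion.

\begin{defi}[Limit]\label{limit}
A QA $\A$ is a \emph{$c$-limit} of a family $(\B_j)_{j\in J}$ if there are an $\Omega$-algebra $C$, a surjective $\Omega$-homomorphism $h:C\to A$ and $\Omega$-homomorphisms $g_j:C\to B_j$ such that
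\begin{enumerate}
\item $d(hu,hv)\leq d(g_ju,g_jv)$ for all $j\in J$ and $u,v\in C$;
\item given fewer than $c$ triples $(u,v,\e)\in C\times C\times D$ with $d(hu,hv)\leq\e$, there is one $j$ such that $d(g_ju,g_jv)\leq\e$ for all of them.
\end{enumerate}
\end{defi}

\subsection{Quasivariety Theorem}

\begin{thm}[Quasivariety Theorem]\label{quasi}
Let $\Omega$ be any signature.
\begin{enumerate}
\item For every $c\geq1$, a class is $c$-conditional iff it is closed under products and $c$-limits.
\item For every infinite regular $c$, the least $c$-conditional class containing $\K$ consists of the $c$-subreduced products of members of $\K$. Hence a class is $c$-conditional iff it is closed under $c$-subreduced products.
\end{enumerate}
\end{thm}

\begin{proof}
We first check that both constructions preserve a $c$-conditional equation $\Gamma\vdash\phi$. Let $\alpha$ satisfy $\Gamma$ in $\A$, and choose an assignment $\gamma$ in $C$ with $h\circ\gamma=\alpha$. For a $c$-limit, condition (2) of Definition~\ref{limit} gives a $j$ such that $g_j\circ\gamma$ satisfies $\Gamma$. Then $g_j\circ\gamma$ satisfies $\phi$, and so does $\alpha$ by condition (1). For a $c$-subreduced product, write $\val\psi$ for the set of coordinates at which $\gamma$ satisfies $\psi$. Then $\val\psi\in F$ for each $\psi\in\Gamma$. The intersection of these sets is in $F$ and is contained in $\val\phi$. So $\val\phi\in F$, and $\alpha$ satisfies $\phi$.

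Conversely, let $\A$ satisfy the $c$-conditional equations that hold in $\K$. Let $\alpha:\T A\to A$ extend the identity assignment, and let $\Delta$ be the set of equations over $A$ that it satisfies. Let $J$ be the set of subsets of $\Delta$ of size less than $c$.

(1) For each $\Gamma\in J$, Lemma~\ref{canonical} gives $\B_\Gamma\in\mathbb P(\K)$ and $\beta_\Gamma:\T A\to B_\Gamma$ satisfying $\Gamma$, with $d(\alpha s,\alpha t)\leq d(\beta_\Gamma s,\beta_\Gamma t)$ for all $s,t$. Taking $C=\T A$, $h=\alpha$ and $g_\Gamma=\beta_\Gamma$ exhibits $\A$ as a $c$-limit of the $\B_\Gamma$.

(2) Let $I$ be the set of pairs $(\Gamma,\phi)$ with $\Gamma\in J$ and $\phi$ an equation over $A$ outside $\Delta$. For such a pair $i$, the equation $\Gamma\vdash\phi$ fails in $\A$. So there are $\B_i\in\K$ and an assignment $\gamma_i:A\to B_i$ that satisfies $\Gamma$ but not $\phi$. Let $\gamma=(\gamma_i)_i$, and let $C=\gamma(\T A)\subseteq\prod_i\B_i$. For $\Gamma\in J$ put
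\[I_\Gamma=\{(\Gamma',\phi)\in I\mid\Gamma\subseteq\Gamma'\}.\]
Since $c$ is infinite and regular, the supersets of the sets $I_\Gamma$ form a $c$-complete filter $F$.

If $\psi\in\Delta$, then $\val\psi\supseteq I_{\{\psi\}}$. If $\psi\notin\Delta$, then $(\Gamma,\psi)\in I_\Gamma\setminus\val\psi$ for every $\Gamma\in J$. Hence $\psi\in\Delta$ iff $\val\psi\in F$. In particular $\gamma s=\gamma t$ implies $\alpha s=\alpha t$. So $h(\gamma s)=\alpha s$ defines a surjective $\Omega$-homomorphism $C\to A$, and it has the property required in Definition~\ref{subreduced}.
\end{proof}

For countable arities this answers the question of \cite{MPP17} under both of its readings. Finitely many hypotheses correspond to arbitrary filters, and countably many to countably complete filters. The distinction matters even for finitary signatures. For $D=\Qp$, the class $\K_{\sqrt2}$ from Corollary~\ref{range} is defined by one equation with countably many hypotheses, but it is not closed under $\aleph_0$-subreduced products. So the quasivariety theorem of \cite{MPP17} must be read with finite sets of hypotheses, as it is in \cite{JMU24}. For uncountable regular $c$ above all arities, part (2) is close to the known theory of infinitary quasivarieties \cite{AR94}; the main point is that no such restriction is needed.

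\subsection{Covers Remain Necessary}

The class in Proposition~\ref{wild} is not $c$-conditional. One might therefore hope to characterize the $c$-basic classes by combining a class of surjections with the operations of Theorem~\ref{quasi}. In general this is impossible too.

\begin{prop}\label{independent}
For every $c\geq2$ there are a signature with arities at most $4c$ and a class that is closed under $c$-sound images and axiomatized by conditional equations with at most one hypothesis, but is not $c$-basic.
\end{prop}

\begin{proof}
Put $\lambda=2c$. Take binary symbols $l,r$, a symbol $\tau$ of arity $\lambda$, unary symbols $\pi_i$ for $i<\lambda$, a symbol $\rho$ of arity $2\lambda$, and a constant $o$. Write $L=\tau((l(x_i,y_i))_{i<\lambda})$ and $R=\tau((r(x_i,y_i))_{i<\lambda})$. Let $\K$ be axiomatized by
\begin{gather*}
\vdash x=_1l(x,y),\qquad\vdash r(x,y)=_1y,\qquad\{x=_2y\}\vdash l(x,y)=_0r(x,y),\\
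\vdash\pi_i(L)=_0l(x_i,y_i),\qquad\vdash\pi_i(R)=_0r(x_i,y_i)\qquad(i<\lambda),
\end{gather*}
together with \eqref{sep}--\eqref{big} for $\delta=1$, $\Gamma_i=\{x_i=_2y_i\}$, $s=\rho((x_i,y_i)_{i<\lambda})$ and $t=o$.

By Lemma~\ref{sound}, $\K$ is closed under $c$-sound images. The first displayed line makes $x=_2y$ equivalent to $l(x,y)=_0r(x,y)$. The second then makes $\bigcup_i\Gamma_i$ equivalent to $L=_0R$. So \eqref{big} can be replaced by $\{L=_0R\}\vdash s=_0t$, after which every axiom has at most one hypothesis.

Let $A$ have a centre $m$ and leaves $p$, $a_i$, $b_i$ for $i<\lambda$. Each leaf is at distance $1$ from $m$ and at distance $2$ from the other leaves. Let every operation have constant value $m$, except that $\rho((a_i,b_i)_i)=p$. This QA $\A$ satisfies all the axioms but \eqref{big}, which it violates.

Let $Z$ be an infinite set with $|Z|^\lambda=|Z|$, with all non-zero distances $\infty$, and fix $z_0\neq z_1$ in $Z$. Let $l$ and $r$ be the first and second projections. Let $\tau$ be a bijection $Z^\lambda\to Z$ whose inverse has components $\pi_i$. Let $\rho$ and $o$ be constant with value $z_0$. This gives a QA $\mathcal Z\in\K$.

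For $j<\lambda$, define $g_j:A\to A\times Z$ by $g_j(b_j)=(b_j,z_1)$ and $g_j(u)=(u,z_0)$ for $u\neq b_j$. The set
\[B_j=(\{m,p\}\times Z)\cup g_j(A)\]
is a subalgebra $\B_j$ of $\A\times\mathcal Z$, because the operations of $\A$ take values in $\{m,p\}$. So $\B_j$ satisfies every axiom except possibly \eqref{big}. An assignment in $\B_j$ that gives $s$ and $t$ different values must send $x_j$ to $(a_j,z_0)$ and $y_j$ to $(b_j,z_1)$. These points are at distance $\infty$, so $\Gamma_j$ fails. Hence $\B_j\in\K$.

A $c$-small constraint on $A$ mentions fewer than $\lambda$ points, so it omits some $b_j$. It is then satisfied by the section $g_j$ of the projection $\B_j\to\A$. Thus $\A\in\mathbb C_c(\K)\setminus\K$, and $\K$ is not $c$-basic.
\end{proof}

\subsection{Going further: Complete Quantitative Algebras}

A QA is \emph{complete} if its metric is complete. A quasivariety theorem for such algebras is suggested in \cite{MPP17}. Our arguments give it, along with all the other results.

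\begin{thm}\label{complete}
Theorems~\ref{variety}, \ref{dichotomy}, \ref{vopenka} and~\ref{quasi}, Corollary~\ref{range}, and Propositions~\ref{strict} and~\ref{independent} remain true when all QAs are required to be complete and subalgebras are required to be closed. The auxiliary $\Omega$-algebra $C$ in Definitions~\ref{subreduced} and~\ref{limit} is not required to be complete.
\end{thm}

\begin{proof}
Products of complete QAs are complete. In Lemma~\ref{canonical}, replace $\beta(\T X)$ by its closure in $\B$. A tuple of any length from the closure can be approximated, in the supremum metric, by tuples from $\beta(\T X)$. Since the operations are non-expansive, the closure is a subalgebra. Since $\A$ is complete, $f$ extends to a non-expansive map on the closure, and the same approximation shows that the extension is a homomorphism.

With this change the positive proofs go through unaltered. The proof of Lemma~\ref{sound} changes operations but not spaces. In every space that we constructed as a counterexample, the non-zero distances have a positive lower bound, so the space is complete.
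\end{proof}

For $c=1$ we obtain a positive answer to \cite[Open problem 3.14]{Ada26}.

\begin{cor}
A class of complete QAs that is closed under products, closed subalgebras and surjective homomorphic images is axiomatized by unconditional equations. In particular this holds for a class closed under products, closed subalgebras and dense homomorphic images.
\end{cor}

\section{Conclusions}

We have characterized the classes of quantitative algebras defined by basic or by general conditional equations, for every signature and every bound on the number of hypotheses. For basic equations, a theorem in Birkhoff's form, with a class of surjections specified by their metric properties, exists exactly in the tame cases. In the other cases covers take the place of homomorphic images.

One finer question remains. Proposition~\ref{independent} uses a signature chosen for the purpose. We have not determined for which individual signatures a class that has both a basic and a $c$-conditional axiomatization must be $c$-basic.

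\end{document}
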